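\documentclass{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\mz}{\mathcal Z}
\newcommand{\mzt}{\widetilde{\mathcal Z}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\dd}{\mathrm d}

\title{Every normalized multiple zeta value is a coefficient of a star product}
\author{Claude}
\date{Autonomous unpublished manuscript}

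\begin{document}
\maketitle

\begin{abstract}
Ritland proved that the graph integrals at order $\hbar^n$ in Kontsevich's logarithmic star product span the normalized multiple zeta values (MZVs) of weight $n$ over $\QQ$. Banks--Panzer--Pym had conjectured this over $\ZZ$. We prove a statement stronger than the conjecture, in which the sum over graphs is carried out and the Jacobi identity is imposed. For polynomial Poisson brackets and polynomials with integer coefficients, the numbers occurring at order $\hbar^n$ in the star product are exactly the elements of the lattice of normalized MZVs of weight $n$. We also show that the conjecture already holds for Lie graphs, and that the statement over $\QQ$ holds for every rational member of the Rossi--Willwacher family of propagators except the harmonic one, where it fails.
\end{abstract}

\section{Overview}

Kontsevich's formula \cite{Kon03} turns a Poisson bracket on $\RR^N$ into an associative product
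\[
f\star g=fg+\tfrac{\hbar}{2}\{f,g\}+\cdots .
\]
The term of order $\hbar^n$ is a sum over graphs $\Gamma$ with $n$ internal nodes. Each graph contributes a bidifferential operator multiplied by an integral $c_\Gamma$, and the integrals depend on a choice of propagator. Unless stated otherwise, we use the logarithmic propagator of \cite{Kon99,ARTW}.

These integrals are expressed through the \emph{multiple zeta values}
\[
\zeta(n_1,\dots,n_d)=\sum_{0<k_1<\dots<k_d}k_1^{-n_1}\cdots k_d^{-n_d}\qquad(n_j\ge1,\ n_d\ge2).
\]
For $n\geq2$, let $\mz^n\subset\CC$ be the group generated by the numbers $\zeta(n_1,\dots,n_d)/(2\pi i)^n$ of weight $\sum n_j=n$. Put $\mz^1=0$, $\mz^0=\mzt^0=\ZZ$, and
\[
\mzt^n=\mz^n+\tfrac12\mz^{n-1}\qquad(n\ge1).
\]
Then $\mzt^j\mzt^k\subseteq\mzt^{j+k}$. Banks, Panzer and Pym \cite[Corollary 1.3]{BPP} proved that $c_\Gamma\in\mzt^n$ at order $\hbar^n$, and they checked the following for $n\le9$.

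\begin{conjecture*}[{\cite[Conjecture 1.4]{BPP}}]
The group generated by the numbers $c_\Gamma$ of order $\hbar^n$ is all of $\mzt^n$.
\end{conjecture*}

Ritland \cite{Rit} proved this after tensoring with $\QQ$. He also proved it over $\ZZ$ when graphs of all orders are allowed. Baba \cite{Baba} showed that graphs of order about $n^2/4$ suffice to generate $\mzt^n$, and obtained a particular family of MZVs at the conjectured order.

All of these statements concern the integrals one at a time. They do not say which numbers occur in a star product, because the Jacobi identity makes the operators attached to different graphs linearly dependent. The resulting cancellation can be severe. For linear brackets over $\QQ$, only polynomials in the numbers $\zeta(k)/(2\pi i)^k$ survive, by a formula of Rossi \cite[Theorem 3.2]{Rossi}. For the harmonic propagator and affine brackets, Buring and Kiselev \cite{BK} found that $\zeta(3)^2/\pi^6$ cancels through order $\hbar^7$, although it occurs in the individual integrals.

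Our main result determines what survives for general brackets. Call a Poisson bracket on $\RR^N$ \emph{integral} if all $\{x_i,x_j\}$ lie in $\ZZ[x]=\ZZ[x_1,\dots,x_N]$.

\begin{theorem}\label{thm:main}
Let $n\ge1$.
\begin{enumerate}
\item For every integral Poisson bracket and all $f,g\in\ZZ[x]$, the term of order $\hbar^n$ in $f\star g$ is a polynomial whose coefficients are integer combinations of the $c_\Gamma$ of order $\hbar^n$. In particular, they lie in $\mzt^n$.
\item There are an integral Poisson bracket and a polynomial $f\in\ZZ[x]$ such that, for every $\kappa\in\mzt^n$, some $g\in\ZZ[x]$ satisfies
\[
(f\star g)(0)=\kappa\,\hbar^n .
\]
\end{enumerate}
\end{theorem}

The two parts together imply the conjecture. We also strengthen the conjecture in a second way. Following \cite{FW}, a \emph{Lie graph} is a graph in which each internal node receives at most one edge. These are the graphs that contribute for linear brackets. Write $\zeta^\star$ for the series defining $\zeta$ with the summation extended to $0<k_1\le\dots\le k_d$.

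\begin{theorem}\label{thm:lie}
The integrals of the Lie graphs of order $\hbar^n$ generate $\mzt^n$ as a $\ZZ$-module. Moreover, if $n_d\ge3$ and $\sum n_j=n$, then $\zeta^\star(n_1,\dots,n_d)/(2\pi i)^n$ is, up to sign, the integral of a single Lie graph of order $\hbar^n$.
\end{theorem}

Thus for linear brackets the individual integrals generate all MZVs, while the sums involve only Riemann zeta values. This illustrates the gap between the conjecture and Theorem~\ref{thm:main}.

Finally, Rossi and Willwacher \cite{RW} constructed star products $\star^{(\tau)}$ depending on a parameter $\tau$. The logarithmic product is $\star^{(0)}$, and Kontsevich's original harmonic product is $\star^{(1/2)}$.

\begin{theorem}\label{thm:tau}
Let $\tau\in\QQ$ with $\tau\ne\frac12$, and let $n\geq 1$. The coefficients of $\hbar^n$ in $(f\star^{(\tau)}g)(0)$, for integral Poisson brackets and $f,g\in\ZZ[x]$, span $\mzt^n\otimes\QQ$. Hence so do the graph integrals of order $\hbar^n$ in $\star^{(\tau)}$.
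\end{theorem}

The exception is necessary for every $n\ge3$, since the harmonic integrals are real.

\subsection{Overview of the proof}

To satisfy the Jacobi identity, we start from a linear bracket and write it in nonlinear coordinates. We adjoin a central variable $t_0$ and use $t=t_0+h(x)$ as a coordinate, so that $\{t,x_j\}=\{h,x_j\}$. For the brackets we use, the formality theorem gives
\[
t\star g=tg+h\star g-\int_0^1 g\star_\theta h\;\dd\theta .
\]
Here $\star_\theta$ is Kontsevich's formula with its second external node moved to the interior point $e^{i\pi\theta}$. Deformations of this kind go back to \cite[Section 8]{Kon03} and to Torossian's deformation of the Campbell--Hausdorff series \cite{Tor}.

For strictly upper triangular matrices, the coefficients of $\star_\theta$ that we need are sums $T_w(\theta)$ of tree integrals, indexed by binary strings $w$. Products of the $T_w$ arise from direct sums of Lie algebras. It follows that the integral over $\theta$ of any such product is a coefficient of a star product.

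We then compute the $T_w$ from the Knizhnik--Zamolodchikov (KZ) equation, whose relation to the logarithmic propagator is known from \cite{RW}. The formula can be inverted without division. The inversion expresses multiple polylogarithms of $z=e^{-2\pi i\theta}$ as polynomials in the $T_w$, with MZVs as coefficients. Integrating these polylogarithms against $T_{01}=\frac12-\theta$ yields every MZV with $n_d\ge3$, and a relation of Hoffman shows that these generate $\mz^n$ for $n\geq3$.

\begin{ex}\label{ex:intro}
Take variables $E_{ij}$ $(0\le i<j\le3)$ and $F_{ij}$ $(0\le i<j\le2)$. Give each family the commutation relations of matrix units, and let the two families commute. Adjoin $t$ as above, with $h=E_{01}E_{12}F_{12}$. At the point where $E_{03}=F_{02}=1$ and the other coordinates vanish,
\[
t\star(E_{23}F_{01})=\Bigl(T_{001}(0)T_{10}(0)-\int_0^1T_{110}T_{01}\,\dd\theta\Bigr)\hbar^3
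=\Bigl(\frac{\zeta(3)}{(2\pi i)^3}-\frac1{24}\Bigr)\hbar^3 .
\]
The tree sums used here are computed in Example~\ref{ex:small}.
\end{ex}

Section~\ref{sec:prelim} fixes conventions and proves part (1) of Theorem~\ref{thm:main}. Section~\ref{sec:integrals} evaluates the integrals, and Section~\ref{sec:brackets} constructs the brackets. Section~\ref{sec:generate} completes the proofs and describes what remains open.

\section{Star products and Kontsevich weights}\label{sec:prelim}

\subsection{Graphs and their integrals}

Let $\HH$ and $\HH^-$ be the open upper and lower half planes. We give $\HH$ its standard orientation; the other choice would replace $\hbar$ by $-\hbar$. Put
\[
\omega_p(\xi)=\frac1{2\pi i}\frac{\dd\xi}{\xi-p},\qquad
\alpha_{x\to y}=\frac1{2\pi i}\,\dd\log\frac{x-y}{\bar x-y}.
\]

Let $\cG_n$ be the set of directed graphs with internal nodes $1,\dots,n$ and external nodes $A,B$, in which each internal node $k$ emits an ordered pair of edges, ending at distinct nodes $k',k''\neq k$. There are no other edges. For $\Gamma\in\cG_n$ let $\alpha_\Gamma=\bigwedge_k(\alpha_{k\to k'}\wedge\alpha_{k\to k''})$.

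\begin{define}
For $0\le\theta<1$, fix $A$ at $0$ and $B$ at $v=e^{i\pi\theta}$, and set
\[
c_\Gamma(\theta)=\int_{\HH^n}\alpha_\Gamma,\qquad c_\Gamma=c_\Gamma(0).
\]
\end{define}

By \cite{ARTW}, the logarithmic graph forms of top degree are absolutely integrable on the moduli space $\mathfrak C_{n,m}$ of $n$ points in $\HH$ and $m$ points in $\RR$, modulo real translations and dilations. This applies to $\alpha_\Gamma$ on $\mathfrak C_{n,2}$. It also applies to $\alpha_{B\to A}\wedge\alpha_\Gamma=\dd\theta\wedge\alpha_\Gamma$ on $\mathfrak C_{n+1,1}$. Hence $c_\Gamma(\theta)$ converges absolutely for $\theta=0$ and for almost every $\theta$, and it is an integrable function of $\theta$. We only consider values of $\theta$ at which all these integrals converge absolutely, so nodes may be integrated out in any order.

Let $\Pi^{ij}=\{x_i,x_j\}$ be a polynomial Poisson bracket. To define $D_\Gamma(f,g)$, label the edges of $\Gamma$ by coordinate indices. Place $f$ at $A$, place $g$ at $B$, and place $\Pi^{ij}$ at each internal node whose outgoing labels are $(i,j)$. An edge labelled $i$ applies $\partial_i$ to the function at its target. Multiply the results and sum over the labellings. We set
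\[
f\star_\theta g=\sum_{n\ge0}\frac{\hbar^n}{2^nn!}\sum_{\Gamma\in\cG_n}c_\Gamma(\theta)D_\Gamma(f,g).
\]
The logarithmic star product is $\star=\star_0$. It has unit $1$ and commutes with translations of $\RR^N$.

Suppose the bracket is the direct sum of two brackets in disjoint sets of variables, and that $f_j,g_j$ depend only on the $j$th set. Then
\begin{equation}\label{eq:product}
(f_1f_2)\star_\theta(g_1g_2)=(f_1\star_\theta g_1)(f_2\star_\theta g_2).
\end{equation}
Indeed, in a nonzero term each internal node carries one of the two brackets, and no edge joins internal nodes of different kinds. Both the operator and the integral then factor.

\subsection{Integrality}

The denominator $2^nn!$ disappears when we expand by the Leibniz rule. Regard each monomial as an ordered product of variables, and call its factors \emph{slots}. A \emph{decoration} of $\Gamma$ consists of a labelling of the edges and the following data at each node: a monomial of the polynomial placed there, and an injection of the incoming edges into its slots which sends edges labelled $i$ to factors $x_i$. Then $D_\Gamma(f,g)=\sum_\delta m(\Gamma,\delta)$, summed over the decorations $\delta$. Here $m(\Gamma,\delta)$ is the product of the coefficients of the chosen monomials and of all unused slots.

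The group $W_n=(\ZZ/2)^n\rtimes S_n$ acts on decorated graphs by swapping pairs of outgoing edges and renumbering the internal nodes. It preserves $c_\Gamma(\theta)\,m(\Gamma,\delta)$.

\begin{lem}\label{lem:orbits}
The coefficient of $\hbar^n$ in $f\star_\theta g$ is the sum of $c_\Gamma(\theta)\,m(\Gamma,\delta)$ over a set of representatives of the $W_n$-orbits of decorated graphs.
\end{lem}
\begin{proof}
Let $U$ be the set of internal nodes from which no directed path reaches $A$ or $B$. If $U$ is nonempty, the edges starting in $U$ also end in $U$. They give a form of degree $2|U|$ pulled back from $\mathfrak C_{|U|,0}$, which has dimension $2|U|-2$. So $\alpha_\Gamma=0$ in this case.

Now suppose that $U$ is empty and that $\sigma\in W_n$ fixes $(\Gamma,\delta)$. If $\sigma$ fixes a node, it fixes each edge arriving there, because these edges occupy different slots. It then fixes the source of each such edge, and both edges leaving that source. Working backwards from $A$ and $B$ gives $\sigma=1$. Hence every orbit that contributes has $2^nn!$ elements.
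\end{proof}

For an integral bracket and $f,g\in\ZZ[x]$, each $m(\Gamma,\delta)$ lies in $\ZZ[x]$. This proves Theorem~\ref{thm:main}(1).

\subsection{Polylogarithms}

For a binary string $w=w_1\cdots w_k$, write $|w|=k$ and $e_w=e_{w_1}\cdots e_{w_k}$, where $e_0,e_1$ are noncommuting variables. The coefficient of $e_w$ in a series $X$ is denoted by $X_w$.

On $\CC\setminus[0,\infty)$ we take $-2\pi<\arg\xi<0$, and limits at $\xi=1$ are taken from $\HH^-$. Let $L(\xi)$ be the solution of the KZ equation
\[
\dd L=(e_0\omega_0+e_1\omega_1)L
\]
for which $L(\xi)\,\xi^{-e_0/2\pi i}$ is holomorphic at $0$ with value $1$. Thus $L_0=\frac{1}{2\pi i}\log\xi$, and $L_w=\int_0^\xi\omega_{w_1}\cdots\omega_{w_k}$ when $w$ ends in $1$. The coefficients of $L^{\pm1}$ grow at most like a power of the logarithm at $0$, $1$ and $\infty$.

A string is \emph{admissible} if it begins with $0$ and ends with $1$. For $w=0^{n_d-1}1\cdots0^{n_1-1}1$ admissible, write $\zeta(w)=\zeta(n_1,\dots,n_d)$, and similarly for $\zeta^\star$. The Taylor series of $L_w$ then has no constant term and converges absolutely on the closed unit disk, and
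\begin{equation}\label{eq:Lone}
L_w(1)=(-1)^d\zeta(w)/(2\pi i)^{|w|}.
\end{equation}

Near $1$ we have $L(\xi)=R(\xi)(1-\xi)^{e_1/2\pi i}\Phi$, where $R$ is holomorphic, $R(1)=1$, and $\Phi$ is the KZ associator. The formula of Le and Murakami \cite{LM} gives $\Phi_w\in\mz^{|w|}$ for every string $w$. The same holds for $\Phi^{-1}$: as $\Phi$ is group-like, $(\Phi^{-1})_w$ is $(-1)^{|w|}$ times the coefficient of the reversed string in $\Phi$.

\section{Lie graphs and their integrals}\label{sec:integrals}

\subsection{Integration of a node}

Fix $v=e^{i\pi\theta}$ with $0\le\theta<1$. Call a holomorphic function on $\HH^-$ \emph{tame} if it continues analytically across $\RR\setminus\{0,v\}$ and grows at most like a power of the logarithm at $0$, at $\infty$, and at $v$ if $v=1$. Tame functions form an algebra, which is preserved by the operators
\[
(J_0\phi)(\xi)=\int_{\bar v}^{\xi}\phi\,\omega_0,\qquad (J_1\phi)(\xi)=\int_0^\xi\phi\,\omega_v .
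\]
As in \cite{BPP,Rit}, we integrate by taking a primitive in $\bar y$ and moving the boundary contour into $\HH^-$. We apply this to a node together with the edge arriving at it, which keeps all coefficient functions antiholomorphic.

\begin{lem}\label{lem:node}
Let $\phi$ be tame, and put $a=J_1\phi$, $b=-J_0\phi$ and
\[
\Omega(y)=\phi(\bar y)\,\alpha_{y\to A}\wedge\alpha_{y\to B},\qquad
\beta(y)=a(\bar y)\,\alpha_{y\to A}+b(\bar y)\,\alpha_{y\to B}.
\]
Then, for $x\in\HH\setminus\{v\}$,
\[
\int_{y\in\HH}\Omega(y)\wedge\alpha_{x\to y}=\beta(x)
\qquad\text{and}\qquad
\int_\HH\Omega=\lim_{\xi\to\infty}(a+b)(\xi).
\]
\end{lem}
\begin{proof}
Put
\[
\rho(y,\xi)=\frac1{2\pi i}\Bigl(\frac{a(\xi)}{y}+\frac{b(\xi)}{y-v}\Bigr),
\]
so that $\beta(y)=\rho(y,\bar y)\,\dd y-\rho(\bar y,\bar y)\,\dd\bar y$. We have $\alpha_{y\to A}\wedge\alpha_{y\to B}=\omega_v(\bar y)\wedge\omega_0(y)-\omega_0(\bar y)\wedge\omega_v(y)$, and therefore $\Omega=\dd(\rho(y,\bar y)\,\dd y)=\dd\beta$. Since $a(0)=b(\bar v)=0$, both $\rho(y,\bar y)$ on $\HH$ and $\rho(y,y)$ on $\HH^-$ grow at most logarithmically at $0$ and $v$. Small arcs around these points therefore contribute nothing below. At infinity both functions are $O(|y|^{-1}\log^k|y|)$ for some $k$.

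For $s\notin\RR\cup\{v\}$, Stokes' theorem gives
\[
K(s):=\frac1{2\pi i}\int_\HH\frac{\Omega(y)}{s-y}
=\frac1{2\pi i}\int_\RR\frac{\rho(y,y)\,\dd y}{s-y}+
\begin{cases}\rho(s,\bar s)&s\in\HH,\\0&s\in\HH^-.\end{cases}
\]
The function $\rho(y,y)$ is holomorphic on $\HH^-$. Closing the contour there, we find
\begin{equation}\label{eq:K}
K(s)=\rho(s,\bar s)\quad(s\in\HH),\qquad K(s)=\rho(s,s)\quad(s\in\HH^-).
\end{equation}
The first integral in the lemma equals $K(x)\,\dd x-K(\bar x)\,\dd\bar x$, which is $\beta(x)$.

For the second integral, note that $\beta$ pulls back to zero on $\RR$. So $\int_\HH\Omega$ is the limit of the integrals of $\beta$ over large semicircles. On these, $\alpha_{y\to A}$ and $\alpha_{y\to B}$ both equal $(1+O(|y|^{-1}))\,\dd\arg y/\pi$. Since $\dd(a+b)=\phi\,(\omega_v-\omega_0)$, the function $a+b$ has a limit at infinity, uniformly in the direction. The formula follows.
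\end{proof}

\subsection{Integration of trees}

Let $w$ be a binary string of length $m\ge2$. A \emph{bracketing} of $w$ is a planar rooted binary tree whose leaves, read from left to right, are the letters of $w$. Direct its edges away from the root, with the left edge first at each node. Identify the leaves $0$ with $A$ and the leaves $1$ with $B$. If some node now sends both edges to the same external node, the associated form is zero. Otherwise we obtain a graph in $\cG_{m-1}$, up to the numbering of its nodes.

\begin{define}
Let $T_w(\theta)$ be the sum of $c_\Gamma(\theta)$ over the bracketings $\Gamma$ of $w$, and let
\[
T(\theta;e_0,e_1)=e_0+e_1+\sum_{|w|\ge2}T_w(\theta)\,e_w.
\]
We say that $T_w$ has \emph{degree} $|w|-1$, and we extend the degree additively to products.
\end{define}

Integrate a bracketing from the leaves towards the root. By Lemma~\ref{lem:node}, each subtree, together with the edge arriving at it from a node $y$, becomes a form $a'(\bar y)\alpha_{y\to A}+b'(\bar y)\alpha_{y\to B}$ with tame coefficients. The leaves $0$ and $1$ give $(a',b')=(1,0)$ and $(0,1)$. If the two subtrees at $y$ give $(a',b')$ and $(a'',b'')$, the lemma is next applied with $\phi=a'b''-b'a''$. Summing over all strings and bracketings gives
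\begin{equation}\label{eq:rec}
a=e_0+J_1[a,b],\qquad b=e_1-J_0[a,b],\qquad T=\lim_{\xi\to\infty}(a+b),
\end{equation}
where $a,b$ are now series in $e_0,e_1$ without constant term.

From now on put $z=\bar v/v=e^{-2\pi i\theta}$, so that $L_0(z)=-\theta$. The substitution $\xi\mapsto\xi/v$ takes $\HH^-$ into the domain of $L$. It replaces $\omega_v$ by $\omega_1$ and the base point $\bar v$ by $z$.

\begin{ex}\label{ex:small}
In the rescaled variable, \eqref{eq:rec} gives $[a,b]_{01}=1=-[a,b]_{10}$ and $[a,b]_{110}=L_1$. As $\xi\to-\infty$ we have $L_1-L_0\to\frac12$. By Landen's identity,
\[
(2\pi i)^2(L_{11}-L_{01})=\tfrac12\log^2(1-\xi)+\mathrm{Li}_2(\xi)=-\mathrm{Li}_2\bigl(\tfrac{\xi}{\xi-1}\bigr)\longrightarrow-\zeta(2).
\]
Hence
\[
T_{01}=-T_{10}=\tfrac12-\theta,\qquad T_{110}=L_{01}(z)+\tfrac1{24}.
\]
For $\theta=0$ we also have $[a,b]_{001}=-L_0$. So $T_{001}(0)$ is the limit of $L_{00}-L_{10}=\frac12(L_1-L_0)^2-(L_{11}-L_{01})$, which is $\frac1{12}$.
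\end{ex}

\begin{prop}\label{prop:KZ}
Let $\sfb=L^{-1}e_1L$. The series
\begin{equation}\label{eq:C}
C=T\bigl(\theta;e_0,\sfb(z)\bigr)
\end{equation}
is independent of $\theta$, and $C_w\in\mzt^{|w|-1}$ for every nonempty string $w$.
\end{prop}
\begin{proof}
Put $\sfa=L^{-1}e_0L$. The KZ equation gives
\[
\dd\sfa=[\sfa,\sfb]\,\omega_1,\qquad \dd\sfb=-[\sfa,\sfb]\,\omega_0 .
\]
The behaviour of $L$ at $0$ and $1$ gives $\sfa(0)=e_0$ and $\sfb(1)=\Phi^{-1}e_1\Phi$. Thus $\hat a(\xi)=\sfa(\xi/v)$ and $\hat b(\xi)=\sfb(\xi/v)$ have tame coefficients and satisfy
\[
\hat a=e_0+J_1[\hat a,\hat b],\qquad \hat b=\sfb(z)-J_0[\hat a,\hat b].
\]
By induction on the length of strings, these equations have only one solution without constant term. Substituting $\sfb(z)$ for $e_1$ in the series $a,b$ of \eqref{eq:rec} gives such a solution, so it gives $\hat a,\hat b$. Letting $\xi/v$ tend to infinity along the negative real axis, we obtain
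\[
T(\theta;e_0,\sfb(z))=\lim_{\xi\to-\infty}(\sfa+\sfb)(\xi).
\]
The right side does not involve $\theta$.

Now take $\theta=0$, so that $C=T(0;e_0,\Phi^{-1}e_1\Phi)$. We have $T_u(0)\in\mzt^{|u|-1}$ by \cite[Corollary 1.3]{BPP}, and $(\Phi^{-1}e_1\Phi)_u\in\mz^{|u|-1}$. In each term of $C_w$ these exponents add up to $|w|-1$.
\end{proof}

We next invert \eqref{eq:C}. Let $\cB^k$ be the additive group of functions of $\theta$ generated by the products $\kappa F$, where $0\le j\le k$, $\kappa\in\mzt^j$, and $F$ is a monomial of degree $k-j$ in the $T_w$. Note that $\cB^k\cB^l\subseteq\cB^{k+l}$.

\begin{prop}\label{prop:invert}
If the string $u$ begins with $0$, then $L_u(z)\in\cB^{|u|}$.
\end{prop}
\begin{proof}
We first show that $\sfb_w(z)\in\cB^{|w|-1}$ for all nonempty $w$. Let $\sigma$ be the substitution $e_0\mapsto e_0$, $e_1\mapsto\sfb(z)$. Equation \eqref{eq:C} reads
\[
\sfb(z)=C-e_0-\sum_{|w'|\ge2}T_{w'}(\theta)\,\sigma(e_{w'}).
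\]
For $|w'|\ge2$, the coefficient of $e_w$ in $\sigma(e_{w'})$ is a sum of products $\prod_j\sfb_{u_j}(z)$ with $|u_j|<|w|$ and $\sum_j(|u_j|-1)=|w|-|w'|$. The claim follows by induction on $|w|$.

Next compare the coefficients of $e_ue_1$ in $L\sfb=e_1L$. On the right the coefficient is zero, since $u$ begins with $0$. As $\sfb$ equals $e_1$ plus terms of length at least two, we get
\[
L_u=-\sum_{\substack{u1=u'u''\\|u''|\ge2}}L_{u'}\,\sfb_{u''}.
\]
Each $u'$ is shorter than $u$, and is either empty or begins with $0$. Also $|u'|+|u''|-1=|u|$. Induction on $|u|$ completes the proof.
\end{proof}

\subsection{Integration of a two-cycle with a tail}

This subsection is needed only for Theorem~\ref{thm:lie}. Here $\theta=0$. Let $w=00w_3\cdots w_{n-1}1$ with $n\ge3$. Define a Lie graph $\Gamma_w$ with internal nodes $y_1,\dots,y_n$ and edges
\[
y_1\to A,\,y_2;\qquad y_2\to y_1,\,y_3;\qquad y_j\to X_j,\,y_{j+1}\quad(3\le j<n);\qquad y_n\to A,\,B,
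\]
where $X_j=A$ if $w_j=0$ and $X_j=B$ if $w_j=1$.

\begin{prop}\label{prop:tail}
We have $c_{\Gamma_w}=\pm\zeta^\star(w)/(2\pi i)^n$.
\end{prop}
\begin{proof}
Write $x=y_1$, $y=y_2$ and $\lambda(s)=\frac1{2\pi i}\log(1-s)$, with the principal logarithm.

\emph{The tail.} Apply Lemma~\ref{lem:node} to $y_n,\dots,y_3$ in turn. Up to sign, this replaces the edge $y_2\to y_3$ by
\[
(J_1\phi)(\bar y)\,\alpha_{y\to A}-(J_0\phi)(\bar y)\,\alpha_{y\to B},\qquad \phi=J_{w_3}\cdots J_{w_{n-1}}1 .
\]

\emph{The node $x$.} Consider the one-form $\eta(y)=\int_x\alpha_{x\to A}\wedge\alpha_{x\to y}\wedge\alpha_{y\to x}$. It converges absolutely, because the integrand has only simple poles at $x=0,y$ and is $O(|x|^{-3})$ at infinity. Rescaling $x$ by $|y|$ shows that $\eta$ is a function of $\arg y$ times $\alpha_{y\to A}$. It therefore suffices to find the coefficient of $\dd\bar y$ when $|y|=1$. This differential occurs only in $\alpha_{y\to x}$. Its coefficient in $\eta$ is thus $-K(\bar y)$, where $K$ is formed as in Lemma~\ref{lem:node} from the constant function $1$ and the point $v=y$. By \eqref{eq:K}, $K(\bar y)=\lambda(\bar y/y)/(2\pi i\bar y)$. Hence $\eta=\lambda(\bar y/y)\,\alpha_{y\to A}$, and
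\begin{equation}\label{eq:last}
c_{\Gamma_w}=\pm\int_\HH\lambda(\bar y/y)\,\psi(\bar y)\,\alpha_{y\to A}\wedge\alpha_{y\to B},\qquad \psi=J_0\phi .
\end{equation}

\emph{The node $y$.} For $y\in\CC\setminus\{0\}$, let $y^-$ be whichever of $y,\bar y$ lies in the closed lower half plane. Integrating along the straight segment, put
\[
q_j(y)=\int_0^{y^-}\lambda(s/y)\,\psi(s)\,\omega_j(s)\quad(j=0,1),\qquad \gamma=q_1\omega_0-q_0\omega_1 .
\]
Since $\psi(1)=0$ and $\lambda(0)=0$, the integrands have only logarithmic singularities. So the $q_j$ are continuous on $\CC\setminus\{0\}$. They are holomorphic on $\HH^-$, so $\dd\gamma=0$ there. On $\HH$, the form $\dd\gamma$ is the integrand of \eqref{eq:last}.

At $0$ we have $q_1\to0$, and $q_0$ grows at most logarithmically. At infinity both functions grow at most logarithmically, and
\[
q_1-q_0=\frac1{2\pi i}\int_0^{y^-}\frac{\lambda(s/y)\,\psi(s)}{s(s-1)}\,\dd s=O\bigl(|y|^{-1}\log^k|y|\bigr).
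\]
For this estimate, use $\lambda(s/y)=O(|s/y|)$ when $|s|\le|y|/2$, and the integrability of $\log(1-|s/y|)$ on the rest of the segment. Thus the circles around $0$ and $\infty$ contribute nothing to Stokes' theorem on $\CC\setminus\{0,1\}$. The circle around $1$ contributes $q_0(1)$. Therefore
\[
c_{\Gamma_w}=\pm\int_0^1\lambda\,\psi\,\omega_0 .
\]

\emph{The series.} The last integral is Yamamoto's integral for $\zeta^\star(w)$ \cite{Yam}, and we recall its evaluation. For a tame function $\chi$ put $M_k(\chi)=\int_0^1s^{k-1}\chi(s)\,\dd s$. Exchanging the order of integration gives
\[
M_k(J_0\chi)=-\frac{M_k(\chi)}{2\pi ik},\qquad
M_k(J_1\chi)=-\frac1{2\pi ik}\sum_{l=1}^kM_l(\chi),\qquad M_k(1)=\frac1k .
\]
Expanding $\lambda$ gives $c_{\Gamma_w}=\pm(2\pi i)^{-2}\sum_{k\geq1} k^{-1}M_k(J_{w_2}\cdots J_{w_{n-1}}1)$. So each letter of $w$ contributes the reciprocal of the current summation index, and each letter $1$ except the last then passes to a weakly smaller index. The resulting sum is $\pm\zeta^\star(w)/(2\pi i)^n$.
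\end{proof}

\section{Construction and quantization of some Poisson brackets}\label{sec:brackets}

\begin{define}
For $n\ge1$, let $\cS^n$ be the set of $\kappa\in\CC$ such that $(f\star g)(0)=\kappa\hbar^n$ for some integral Poisson bracket and some $f,g\in\ZZ[x]$ with $f(0)=0$. Put $\cS^0=\ZZ$.
\end{define}

By translation, the origin may be replaced in this definition by any point with integer coordinates.

\begin{lem}\label{lem:ring}
Each $\cS^n$ is an additive group, and $\cS^j\cS^k\subseteq\cS^{j+k}$.
\end{lem}
\begin{proof}
Given two examples, take the direct sum of their brackets. The pair $(f_1f_2,g_1g_2)$ realizes the product, by \eqref{eq:product}. The pair $(f_1+f_2,\,m_1g_1+m_2g_2)$ realizes any integer combination, since the cross terms $f_1\star g_2=f_1g_2$ and $f_2\star g_1=f_2g_1$ vanish at the origin.
\end{proof}

\subsection{Triangular matrices}

Let $w$ be a string of length $m\ge2$. Take variables $E_{ij}$ for $0\le i<j\le m$, with the linear Poisson bracket $\{E_{ij},E_{kl}\}=\delta_{jk}E_{il}-\delta_{li}E_{kj}$. Put
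\[
g_w=\prod_{j:\,w_j=0}E_{j-1,j},\qquad h_w=\prod_{j:\,w_j=1}E_{j-1,j}.
\]
Let $o_w$ be the point where $E_{0m}=1$ and the other coordinates vanish.

\begin{lem}\label{lem:triangular}
We have $1\star_\theta h_w=h_w$ and $(g_w\star_\theta h_w)(o_w)=T_w(\theta)\,\hbar^{m-1}$.
\end{lem}
\begin{proof}
Consider a decorated graph with a nonzero contribution. The bracket is linear, so each internal node receives at most one edge. Give $E_{ij}$ the length $j-i$. If an internal node receives an edge, the length of its label is the sum of the lengths of the two outgoing labels. Lengths thus decrease strictly along directed paths, and there are no directed cycles. So the graph is a union of binary trees whose leaves are attached to $A$ and $B$.

Every such tree has a node whose two edges end at $A$ and $B$. When the function at $A$ is $1$, no tree can therefore occur. This proves the first formula.

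For the second formula, the contribution of a decorated graph is, up to sign, a product of variables of total length $m$. It has one factor for each tree and one for each unused slot of $g_wh_w$. It vanishes at $o_w$ unless it is $\pm E_{0m}$. In that case there is a single tree, and its leaves use each $E_{j-1,j}$ once. The corresponding iterated commutator is nonzero exactly when the indices $j$ of the leaves descending from each node form an interval. If the lower interval is placed first at every node, the commutator is $+E_{0m}$. The contributing orbits are therefore the bracketings of $w$, and Lemma~\ref{lem:orbits} gives the result.
\end{proof}

\subsection{A change of coordinates}

We recall the effect of an infinitesimal change of coordinates. The logarithmic integrals define an $L_\infty$-morphism $\mathcal U$ from polyvector fields to polydifferential operators \cite{ARTW}. For a Poisson bivector $\Pi$ and a vector field $V$, put
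\[
\cD=\sum_{n\ge0}\frac{\hbar^n}{n!}\,\mathcal U_{n+1}(V,\Pi,\dots,\Pi)=V+O(\hbar).
\]
This is a sum over graphs with one external node, $n$ nodes carrying $\Pi$, and one node of outdegree one carrying $V$. Each graph has the coefficient $\hbar^n/(2^nn!)$ times its integral over $\mathfrak C_{n+1,1}$. The $L_\infty$-relations for the arguments $(V,\Pi,\dots,\Pi)$ say that
\begin{equation}\label{eq:Linf}
\cD(f\star g)-(\cD f)\star g-f\star(\cD g)=\frac{\dd}{\dd\epsilon}\Big|_{\epsilon=0}\,f\star^{\Pi+\epsilon\mathcal L_V\Pi}g .
\end{equation}
Here $\mathcal L_V$ is the Lie derivative, and the superscript indicates the bivector inserted in the formula. This standard consequence of formality is stated in \cite[Corollary 3.2(i)]{CFT}.

\begin{lem}\label{lem:shear}
Let $\Pi$ be an integral Poisson bracket on $\RR^N$ and let $h\in\ZZ[x]$. Adjoining a variable $t$ with $\{t,x_j\}=\{h,x_j\}$ gives an integral Poisson bracket $\Pi_1$ on $\RR^{N+1}$. If $1\star_\theta h=h$ for almost all $\theta$, then every $g\in\ZZ[x]$ satisfies
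\[
t\star^{\Pi_1}g=tg+h\star g-\int_0^1g\star_\theta h\;\dd\theta ,
\]
where the products on the right are those of $\Pi$.
\end{lem}
\begin{proof}
Let $\Pi_\epsilon$ extend $\Pi$ by $\{t,x_j\}=\epsilon\{h,x_j\}$. This is the extension of $\Pi$ by a central variable $t_0$, written in the coordinate $t=t_0+\epsilon h$. It therefore satisfies the Jacobi identity. For $V=h\,\partial_t$ we have $\Pi_\epsilon=\Pi_0-\epsilon\mathcal L_V\Pi_0$.

Neither $g$ nor the coefficients of $\Pi_\epsilon$ depend on $t$. In $t\star^{\Pi_\epsilon}g$, an edge labelled $t$ must thus end at $A$, and there is at most one such edge. Each factor $\epsilon$ comes with such an edge. So $t\star^{\Pi_\epsilon}g$ is an affine function of $\epsilon$, with value $tg$ at $\epsilon=0$. Applying \eqref{eq:Linf} to $\Pi_0$ gives
\[
t\star^{\Pi_1}g-tg=(\cD t)\star g+t\star(\cD g)-\cD(tg).
\]

In a graph contributing to $\cD$, the edge leaving the node that carries $V$ is labelled $t$, so it ends at the external node. Fix the external node at $0$ and the node carrying $V$ at $e^{i\pi\theta}$. The form of this edge is $\dd\theta$, and the other edges form an arbitrary graph in $\cG_n$. Hence
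\[
\cD p=\int_0^1(\partial_tp)\star_\theta h\;\dd\theta
\]
for every polynomial $p$. In particular $\cD g=0$, $\cD t=h$ and $\cD(tg)=\int_0^1g\star_\theta h\,\dd\theta$.
\end{proof}

\begin{prop}\label{prop:average}
If $F$ is a monomial of degree $n\ge1$ in the $T_w$, then $\int_0^1F\,\dd\theta\in\cS^n$.
\end{prop}
\begin{proof}
Write $F=T_{u_1}\cdots T_{u_r}$. We may assume that each $u_j$ contains both letters, since otherwise $F=0$. Take the direct sum of the brackets attached to $u_1,\dots,u_r$, and put $g=\prod g_{u_j}$, $h=\prod h_{u_j}$ and $o=(o_{u_1},\dots,o_{u_r})$. By Lemma~\ref{lem:triangular} and \eqref{eq:product},
\[
1\star_\theta h=h,\qquad (g\star_\theta h)(o)=F(\theta)\,\hbar^n .
\]
Exchanging the letters $0$ and $1$ exchanges $g$ and $h$. So $(h\star g)(o)=\kappa\hbar^n$ for some number $\kappa$, and $\kappa\in\cS^n$ because $h(o)=0$. Evaluating Lemma~\ref{lem:shear} at the point $x=o$, $t=0$ shows that $\kappa-\int_0^1F\,\dd\theta\in\cS^n$. Now subtract, using Lemma~\ref{lem:ring}.
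\end{proof}

\section{Generating MZVs}\label{sec:generate}

\subsection{Strings beginning with two zeros}

Hoffman's relation \cite[Theorem 5.1]{Hof} takes the following form in terms of strings. For every admissible $u$,
\begin{equation}\label{eq:hoffman}
\sum_{u=u'0u''}\zeta(u'01u'')=\sum_{u=u'1u''}\zeta(u'01u'').
\end{equation}

\begin{lem}\label{lem:00}
For $n\ge3$, the group $\mz^n$ is generated by the numbers $\zeta(w)/(2\pi i)^n$, where $w$ is admissible of length $n$ and begins with $00$.
\end{lem}
\begin{proof}
Write an admissible string of length $n$ as $w=01^jw'$, where $w'$ is empty or begins with $0$. We use induction on $j$, the case $j=0$ being trivial. If $j\ge1$, then $u=01^{j-1}w'$ is admissible because $n\ge3$. In \eqref{eq:hoffman}, the first letter of $u$ contributes $\zeta(w)$. In every other term, the initial $0$ is followed by at most $j-1$ consecutive ones. So $\zeta(w)$ is an integer combination of values covered by the induction hypothesis.
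\end{proof}

\subsection{Coefficients of star products}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) was proved in Section~\ref{sec:prelim}. For part (2), we first show by induction that $\mzt^n\subseteq\cS^n$.

The bracket $\{x_1,x_2\}=1$ gives $(x_1\star x_2)(0)=\hbar/2$, so $\mzt^1=\frac12\ZZ\subseteq\cS^1$. By Example~\ref{ex:small} we have $\int_0^1T_{110}\,\dd\theta=\frac1{24}$. So Proposition~\ref{prop:average} gives $\mzt^2=\frac1{24}\ZZ\subseteq\cS^2$.

Let $n\ge3$, and let $u$ be admissible of length $n-1$. By Proposition~\ref{prop:invert}, the function $T_{01}(\theta)L_u(z)$ is a finite sum of terms $\kappa F$. Here $\kappa\in\mzt^j$ for some $j\le n-1$, and $F$ is a monomial of degree $n-j$ in the $T_w$. We have $\kappa\in\cS^j$ by induction, and $\int_0^1F\,\dd\theta\in\cS^{n-j}$ by Proposition~\ref{prop:average}. Lemma~\ref{lem:ring} now gives
\[
\int_0^1\bigl(\tfrac12-\theta\bigr)L_u(e^{-2\pi i\theta})\,\dd\theta\in\cS^n .
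\]
Write $L_u(\xi)=\sum_{k\ge1}\ell_k\xi^k$, where $\sum|\ell_k|<\infty$. Since $\int_0^1(\frac12-\theta)e^{-2\pi ik\theta}\dd\theta=\frac1{2\pi ik}$, the integral equals
\[
\sum_{k\ge1}\frac{\ell_k}{2\pi ik}=\int_0^1L_u\,\omega_0=L_{0u}(1).
\]
Every admissible string of length $n$ beginning with $00$ has the form $0u$. By \eqref{eq:Lone} and Lemma~\ref{lem:00}, we get $\mz^n\subseteq\cS^n$. Also $\frac12\mz^{n-1}\subseteq\cS^1\cS^{n-1}\subseteq\cS^n$. This completes the induction.

Finally, choose finitely many generators $\kappa_j$ of $\mzt^n$, and realize each by a bracket and a pair $(f_j,g_j)$ with $f_j(0)=0$. Take the direct sum of these brackets and put $f=\sum f_j$. As in Lemma~\ref{lem:ring}, the polynomial $g=\sum m_jg_j$ then realizes $\sum m_j\kappa_j$ for any integers $m_j$.
\end{proof}

\subsection{Lie graphs and other propagators}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
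The second assertion is Proposition~\ref{prop:tail}. Let $\Lambda^n\subseteq\mzt^n$ be the group generated by the integrals of the Lie graphs in $\cG_n$. The empty graph gives $1\in\Lambda^0$, and the wedge gives $\frac12\in\Lambda^1$. The two-cycle with one edge to each external node has integral $\pm\frac1{24}$ \cite{Rit}. This settles $n\le2$.

Let $n\ge3$. The difference $\zeta^\star(n_1,\dots,n_d)-\zeta(n_1,\dots,n_d)$ is a sum of MZVs of the same weight, with fewer arguments and with last argument at least $n_d$. By Proposition~\ref{prop:tail} and induction on $d$, the group $\Lambda^n$ contains every normalized MZV of weight $n$ with $n_d\ge3$. By Lemma~\ref{lem:00} it contains $\mz^n$. Adding to a Lie graph a new node with edges to $A$ and $B$ gives a Lie graph and multiplies the integral by $\frac12$. Hence $\frac12\mz^{n-1}\subseteq\frac12\Lambda^{n-1}\subseteq\Lambda^n$.
\end{proof}

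The product $\star^{(\tau)}$ is defined by replacing $\alpha_{x\to y}$ with $(1-\tau)\alpha_{x\to y}+\tau\,\overline{\alpha_{x\to y}}$. By \cite[Theorem 1.2 and Corollary 1.3]{BPP}, its integrals of order $\hbar^n$ are polynomials in $\tau$ with coefficients in $\mzt^n$. Lemma~\ref{lem:orbits} holds for $\star^{(\tau)}$ with the same proof.

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
The group $\mzt^n$ is finitely generated and torsion-free. Choose a basis $\kappa_1,\dots,\kappa_r$, and use Theorem~\ref{thm:main} to write $(f\star g_j)(0)=\kappa_j\hbar^n$. The coefficient of $\hbar^n$ in $(f\star^{(\tau)}g_j)(0)$ is $\sum_kM_{jk}(\tau)\kappa_k$, for a matrix $M$ over $\ZZ[\tau]$ with $M(0)$ the identity. The polynomial $\Delta=\det M$ has integer coefficients and constant term $1$. So each of its rational roots is the reciprocal of an integer.

For real $\tau$, complex conjugation exchanges the integrals for $\tau$ and $1-\tau$. It is also an automorphism of $\mzt^n$. Hence $\Delta(1-\tau)=\pm\Delta(\tau)$. A rational root therefore satisfies $\tau=1/k$ and $1-\tau=1/l$ with nonzero integers $k,l$. Then $(k-1)(l-1)=1$, which forces $k=l=2$. For every other rational $\tau$, the matrix $M(\tau)$ is invertible over $\QQ$.
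\end{proof}

\subsection{Limits of the construction}

The brackets in Theorem~\ref{thm:main} become linear after a polynomial change of coordinates. The theorem thus describes Kontsevich's formula in given coordinates. It does not assert that these MZVs are invariants of the quantized algebra up to isomorphism.

Our number of variables grows with $n$, and this is unavoidable if the rank of $\mz^n$ grows exponentially, as Zagier's dimension conjecture predicts. Indeed, for fixed $N$ the term of order $\hbar^n$ is a universal linear combination of monomials in the derivatives of $f$, $g$ and the $\Pi^{ij}$. Each monomial has $n+2$ factors and $2n$ derivatives. Their number is at most the coefficient of $q^{3n+2}$ in
\[
\prod_{\nu\in\ZZ_{\ge0}^N}\bigl(1-q^{|\nu|+1}\bigr)^{-(N^2+2)}.
\]
This product converges for $|q|<1$. So the coefficients obtained from integral brackets in $N$ variables span a $\QQ$-vector space of dimension $e^{o(n)}$.

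We leave two questions open. The first is whether quadratic brackets suffice in Theorem~\ref{thm:main}; our proof gives no bound on the degree that is independent of $n$. The second is whether the coefficients of the harmonic star products of integral brackets span the real part of $\mzt^n\otimes\QQ$.

\end{document}
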